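\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\E}{\mathrm{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\tW}{\widetilde W}
\newcommand{\td}{\widetilde\partial}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\allowdisplaybreaks

\title{A short proof of the central limit theorem for linear spectral statistics of general separable sample covariance matrices}
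\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the central limit theorem of Li, Yin and Zheng for linear spectral statistics of $S_n=n^{-1}T_{1n}X_nT_{2n}X_n^*T_{1n}^*$, where $X_n$ has i.i.d.\ entries and arbitrarily large dimensions, and $T_{2n}$ may be indefinite. The proof differentiates one log-determinant along a path that joins a nonrandom matrix to $S_n$. Gaussianity, the mean and the covariance all come from the resulting differential equation, and the three cases of the theorem are treated together. No martingale limit theorem, tightness of processes or comparison with Gaussian entries is needed. A finite fourth moment suffices in every case.
\end{abstract}

\section{Introduction}

\subsection{Background and Motivation}
Many procedures of multivariate analysis are built on a linear spectral statistic (LSS), that is, a sum $\sum_l f(\lambda_l)$ over the eigenvalues of a sample covariance matrix. When the dimension is comparable with the sample size, such procedures are calibrated by central limit theorems (CLTs) from random matrix theory. We write $F^{A}$ for the empirical spectral distribution of a Hermitian matrix $A$. The Stieltjes transform of a distribution $F$ is $\int(\lambda-z)^{-1}dF(\lambda)$.

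This paper concerns the matrices $n^{-1}T_{1n}X_nT_{2n}X_n^*T_{1n}^*$. They arise from data whose covariance is the Kronecker product of a spatial and a temporal factor. With an indefinite $T_{2n}$ they also include symmetrized sample autocovariance matrices. The mean and covariance in their CLT are, in essence, derivatives of logarithms. This suggests working with a log-determinant from the start, and doing so removes most of the computation.

\subsection{Some Primary Results}
For $T_{2n}=I$, the limiting spectral distribution goes back to \citet{MP}, and the CLT for analytic test functions is due to \citet{BS}. \citet{NY} extended it to smooth functions and general fourth moments. For square $T_{1n}$ and general $T_{2n}$, the limiting distribution was found by \citet{Zhang}. \citet{BLP} proved the CLT for real entries with fourth moment $3$, by a martingale argument for Gaussian entries followed by a comparison of characteristic functions.

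The theorem considered here is Theorem 1.2 of \citet{LYZ}, where $X_n$ may be much larger than $p\times n$. Its proof has three parts. The Gaussian case is quoted from \citet{BLP}. A comparison argument covers entries with Gaussian fourth moments. A second martingale argument, with separate treatments of tightness and of the mean, covers diagonal matrices.

Two recent papers are close to ours. \citet{HP} apply the martingale and comparison scheme to sums of separable components. \citet{RHYC} use a linearization to treat a $p\times n$ matrix $X_n$ with general fourth moments and no diagonality assumption. They locate the extreme eigenvalues by the Bai--Yin theorem and reduce the problem to a functional CLT on a truncated contour. That CLT is proved in a supplement whose displays, judging from the references to it in their main text, number in the hundreds.

\subsection{Model Definition and Main Results}
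\begin{definition}\label{def}
We call $S_n=n^{-1}T_{1n}X_nT_{2n}X_n^*T_{1n}^*$ a general separable sample covariance matrix when the following hold.
\begin{itemize}
\item[(a)] The entries $x_{jk}$ of the $m_1\times m_2$ matrix $X_n$ are i.i.d.\ and complex, with $\E x_{11}=0$, $\E|x_{11}|^2=1$ and $\E|x_{11}|^4<\infty$.
\item[(b)] The $p\times m_1$ matrix $T_{1n}$ and the $m_2\times m_2$ Hermitian matrix $T_{2n}$ are nonrandom. The norms of $\Sigma_1=T_{1n}T_{1n}^*$ and $T_{2n}$ are at most a constant $\tau$. The spectrum of $T_{2n}$ consists of $s_1\ge\dots\ge s_n$, with $s_1>0$, and $m_2-n$ further zeros.
\item[(c)] $H_{1n}=F^{\Sigma_1}$ and $H_{2n}=n^{-1}\sum_{k\le n}\delta_{s_k}$ converge weakly to $H_1$ and $H_2$.
\item[(d)] $c_n=p/n\to c\in(0,\infty)$, while $m_1\ge p$ and $m_2\ge n$ are arbitrary.
\end{itemize}
\end{definition}

By \citet{Zhang} (Lemma \ref{zhang} below), for $\Im z>0$ the system
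\begin{equation}\label{sys}
zg_1=-c\int\frac{x\,dH_1(x)}{1+g_2x},\qquad zg_2=-\int\frac{y\,dH_2(y)}{1+g_1y}
\end{equation}
has a unique solution with $\Im g_1\ge0$ and $\Im(zg_2)\ge0$, and
\begin{equation}\label{m}
m(z)=-\frac1z\int\frac{dH_1(x)}{1+g_2x}=-\frac1z-\frac{g_1g_2}{c}
\end{equation}
is the Stieltjes transform of a distribution $F=F^{c,H_1,H_2}$. We put $g_a(\bar z)=\overline{g_a(z)}$. Replacing $(c,H_1,H_2)$ by $(c_n,H_{1n},H_{2n})$ defines $g_{1n}$, $g_{2n}$, $m_n^0$ and $F_n$. Let
\[
G_n=p\,(F^{S_n}-F_n),\qquad \sigma=\E x_{11}^2,\qquad \alpha_x=|\sigma|^2,\qquad \kappa_x=\E|x_{11}|^4-\alpha_x-2 .
\]
The limit is described by the functions
\begin{gather*}
d(z_1,z_2)=\frac{c}{z_1z_2}\int\frac{x^2\,dH_1(x)}{(1+g_2(z_1)x)(1+g_2(z_2)x)}\int\frac{y^2\,dH_2(y)}{(1+g_1(z_1)y)(1+g_1(z_2)y)},\\
d_3=\int\frac{x^2\,dH_1}{(1+g_2x)^2},\qquad
d_5=d_4\int\frac{x^3\,dH_1}{(1+g_2x)^3}\int\frac{y\,dH_2}{(1+g_1y)^2},\\
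d_4=\int\frac{y^2\,dH_2}{(1+g_1y)^2},\qquad
d_6=d_3\int\frac{x\,dH_1}{(1+g_2x)^2}\int\frac{y^3\,dH_2}{(1+g_1y)^3}.
\end{gather*}
If $H_1$ or $H_2$ is $\delta_0$, then $d\equiv0$. Otherwise, subtracting \eqref{sys} at two points gives the form used by \citet{LYZ},
\begin{equation}\label{quot}
d(z_1,z_2)=\frac1{z_1z_2}\,\frac{z_1g_1(z_1)-z_2g_1(z_2)}{g_2(z_1)-g_2(z_2)}\,\frac{z_1g_2(z_1)-z_2g_2(z_2)}{g_1(z_1)-g_1(z_2)} .
\end{equation}
Finally, let $\mathcal I=[\liminf_n x_n^-,\ \limsup_n x_n^+]$, where
\begin{equation}\label{ends}
x_n^+=s_1\lambda_{\max}(\Sigma_1)(1+\sqrt c)^2,\qquad
x_n^-=\begin{cases}s_n\lambda_{\min}(\Sigma_1)(1-\sqrt c)^2\one(c<1),&s_n\ge0,\\ s_n\lambda_{\max}(\Sigma_1)(1+\sqrt c)^2,&s_n<0.\end{cases}
\end{equation}

\begin{thm}\label{main}
Let $S_n$ be as in Definition \ref{def}, and let $f_1,\dots,f_J$ be real functions that are analytic on an open interval containing $\mathcal I$. Assume one of the following:
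\begin{itemize}
\item[(i)] $X_n$, $T_{1n}$ and $T_{2n}$ are real, and $\E x_{11}^4=3$;
\item[(ii)] $\Re x_{11}$ and $\Im x_{11}$ are independent, each with variance $1/2$ and fourth moment $3/4$;
\item[(iii)] $T_{1n}^*T_{1n}$ and $T_{2n}$ are diagonal.
\end{itemize}
Then $(\int f_1\,dG_n,\dots,\int f_J\,dG_n)$ converges weakly to a Gaussian vector $(X_{f_1},\dots,X_{f_J})$ with
\begin{align}
\E X_f&=\frac1{2\pi i}\oint_{\mathcal C}\frac{f(z)}{1-cz^{-2}d_3d_4}\Big(\frac{\alpha_x}{1-\alpha_xcz^{-2}d_3d_4}+\kappa_x\Big)\notag\\
&\hspace{8em}\times\Big[\frac{cd_3d_4}{z^3}-\frac{c^2d_3^2d_4^2}{z^5}+\frac{cd_5}{z^4}+\frac{c^2d_6}{z^4}\Big]dz,\label{mean}\\
\Cov(X_f,X_g)&=-\frac1{4\pi^2}\oint_{\mathcal C_1}\oint_{\mathcal C_2}f(z_1)g(z_2)\notag\\
&\hspace{4em}\times\frac{\partial^2}{\partial z_1\partial z_2}\big\{-\log(1-d)-\log(1-\alpha_xd)+\kappa_xd\big\}\,dz_1dz_2 .\label{cov}
\end{align}
The contours are positively oriented, enclose $\supp F$, and lie in a simply connected neighborhood of $\mathcal I$ on which the $f_l$ are holomorphic. At real points the integrands are defined by analytic continuation.
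\end{thm}

\begin{remark}
\citet{LYZ} assume a moment of order $6+\delta$ in (i) and (ii), and a real $T_{1n}$ in (iii). Neither is needed. They also print the side conditions of \eqref{sys} with $g_1$ and $g_2$ interchanged; we use Zhang's.

They allow $\operatorname{rank}T_{2n}=O(n)$, while describing $T_{2n}$ by $n$ eigenvalues. Giving each eigenvalue mass $1/n$, as in (c), is forced by $\E\tr S_n=n^{-1}\tr\Sigma_1\tr T_{2n}$. A rank that exceeds $n$ but is $O(n)$ is covered as follows. Choose $n'\ge\operatorname{rank}T_{2n}$ with $n'/n$ convergent, pad $T_{2n}$ with zeros if necessary, and apply the theorem with $(n',(n'/n)T_{2n})$ in place of $(n,T_{2n})$. This leaves $S_n$ unchanged.
\end{remark}

\subsection{Organization of this paper and Contributions}
Section \ref{proof} proves Theorem \ref{main}. The Appendix proves three technical lemmas and states the four results that we quote, none of which is a limit theorem for fluctuations.

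Our contribution is the proof. Along the path \eqref{path}, the terms of order $n$ combine into $n$ times a product of two small errors. Only first-order limits of resolvent traces are therefore required, and the mean needs no argument of its own. The absence of eigenvalues away from $\mathcal I$ is a consequence of the proof, not an input.

The tools have earlier sources. Following the characteristic function of a free energy along an interpolation is the method of \citet{GT} for spin glasses. Our path is a version of the method of characteristics; see \citet{HL} and \citet{vSW}. For Gaussian separable matrices, \citet{HKLNP} obtained a CLT for the log-determinant by integration by parts. Cumulant expansions are used as in \citet{KKP}, \citet{LP} and \citet{HKR}, and block linearizations of this model appear in \citet{Yang} and \citet{RHYC}. Almost analytic extensions were applied to these CLTs by \citet{NY}. Excluding outliers by smooth test functions is the idea of \citet{HT}. For $m_1=p$ and $m_2=n$, the kernels in Proposition \ref{cf} are those found by \citet{RHYC}.

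\section{Proof of the main theorem}\label{proof}
The argument has four steps.
\begin{description}
\item[Step 1:] We write the LSS as an integral of a log-determinant, and join this to $0$ by a path (Subsection \ref{s1}).
\item[Step 2:] We truncate the entries and find the first-order limits of resolvent traces along the path (Subsections \ref{s2} and \ref{s3}).
\item[Step 3:] We derive and solve a differential equation for the characteristic function (Subsection \ref{s4}).
\item[Step 4:] We convert the answer into contour integrals (Subsection \ref{s5}). Conditions (i)--(iii) are used only here.
\end{description}

\subsection{The interpolating determinant}\label{s1}
Put
\[
A=T_{1n}^*T_{1n},\qquad B=T_{2n},\qquad Y=\frac{X_n}{\sqrt n},\qquad W=\begin{pmatrix}0&Y\\Y^*&0\end{pmatrix}.
\]
From now on $j$ indexes the first block, $k$ the second, and $u,v$ either. The letters $a,b\in\{1,2\}$ label blocks, and $\bar a=3-a$. We write $\av P=n^{-1}\tr P$, and $\av P_a$ for $n^{-1}$ times the trace of the $a$th diagonal block of $P$.

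Although $m_1$ and $m_2$ are arbitrary, only $O(n)$ directions matter. Let $\Pi_1$ be the orthogonal projection onto the span of the columns of $A$ and $\bar A$, placed in the first block. Define $\Pi_2$ from $B$ in the same way. These projections are real. Put $\Pi=\Pi_1+\Pi_2$ and $w_u=\|\Pi e_u\|\le1$, so that $\sum_uw_u^2=\operatorname{rank}\Pi\le2(p+n)$. Indices with $w_u=0$ do not affect $S_n$ and are deleted. If $P=\Pi P\Pi$, then $\av P_a=\av{P\Pi_a}$ and
\begin{equation}\label{ent}
|P_{uv}|\le w_uw_v\|P\|,\qquad \sum_{u,v}|P_{uv}|^2\le Cn\|P\|^2 .
\end{equation}

Spectral parameters range over a fixed bounded subset of $\C\setminus\R$, and $\eta$ is the smallest $|\Im z|$ among those occurring in a formula. A prime on a matrix means evaluation at $z'$. Set $\gamma_1=g_{1n}(z)$, $\gamma_2=zg_{2n}(z)$ and
\[
\Omega=\diag(z+\gamma_2A,\ I+\gamma_1B),\qquad M=-\Omega^{-1}\diag(A,B),\qquad \Gamma=\gamma_2\Pi_1+\gamma_1\Pi_2 .
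\]
In this notation \eqref{sys} says that $\av M_a=\gamma_a$. Define the following functions of $(z,z')$:
\[
d_n=\av{MM'}_1\av{MM'}_2,\quad
\tilde d_n=\av{MM'^\T}_1\av{MM'^\T}_2,\quad
\hat d_n=\frac1{n^2}\sum_{j,k}M_{jj}M'_{jj}M_{kk}M'_{kk}.
\]
For $0\le t\le1$, our path is
\begin{equation}\label{path}
Q=I+M(tW+t^2\Gamma),\qquad R=Q^{-1}M,\qquad L(t,z)=\log\det Q-nt^2\gamma_1\gamma_2 .
\end{equation}
It switches the random matrix on while switching its deterministic effect off:
\begin{equation}\label{block}
\Omega Q=\begin{pmatrix}z+(1-t^2)\gamma_2A&-tAY\\-tBY^*&I+(1-t^2)\gamma_1B\end{pmatrix}.
\end{equation}

\begin{lemma}\label{det}
{\rm(a)} We have $\|M\|\le C/\eta$ and $|d_n|,|\tilde d_n|,|\hat d_n|\le1-\eta^2/C$.

{\rm(b)} For every $t\in[0,1]$ and every value of $X_n$, the matrix $Q$ is invertible and
\[
R=K+(I-tKV)R_0(I-tVK),\qquad V=\Pi W\Pi .
\]
Here $K=\Pi K\Pi$ is nonrandom, $R_0=\Pi R_0\Pi$, and $\|K\|+\|R_0\|\le C/\eta$.
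\end{lemma}

The proof is in Subsection \ref{a1}. We take the continuous branch of $L$ with $L(0,z)=0$. It is holomorphic in $z$, and $L(t,\bar z)=\overline{L(t,z)}$. At $t=1$, \eqref{block} gives, up to a locally constant term,
\[
L(1,z)=\log\det(I-S_n/z)-\big\{\log\det(I+g_{2n}A)+\log\det(I+g_{1n}B)+nzg_{1n}g_{2n}\big\}.
\]
By \eqref{sys}, the expression in braces is stationary in $g_{1n}$ and $g_{2n}$. Its $z$-derivative is therefore $ng_{1n}g_{2n}=-p(m_n^0+1/z)$, and so
\begin{equation}\label{dz}
\partial_zL(1,z)=-\tr(S_n-z)^{-1}+pm_n^0(z)=-\int\frac{dG_n(\lambda)}{\lambda-z}.
\end{equation}

Call $\varphi\in C_c^\infty(\C)$ \emph{admissible} if $\varphi(\bar z)=\overline{\varphi(z)}$ and
\[
|\partial_{\bar z}\varphi|+|\partial_z\partial_{\bar z}\varphi|\le C|\Im z|^N .
\]
Here $N$ is an absolute constant exceeding all powers of $\eta^{-1}$ that occur below; these powers do not depend on $\varphi$. Put $\mu(dz)=\pi^{-1}\partial_z\partial_{\bar z}\varphi\,d^2z$, so that $\int\eta^{-C}d|\mu|<\infty$. The Cauchy--Pompeiu formula reads $\varphi(\lambda)=\pi^{-1}\int(\lambda-z)^{-1}\partial_{\bar z}\varphi\,d^2z$. Together with \eqref{dz} and an integration by parts, it gives
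\begin{equation}\label{Z}
\int\varphi\,dG_n=Z(1),\qquad\text{where}\quad Z(t)=\int L(t,z)\,\mu(dz).
\end{equation}
The variable $Z(t)$ is real and $Z(0)=0$. We write $\Phi=e^{iZ(t)}$.

\subsection{Truncation and integration by parts}\label{s2}
Choose $\varepsilon=\varepsilon_n\to0$, with $\varepsilon\le1$, so slowly that $\E|x_{11}|^4\one(|x_{11}|>\varepsilon\sqrt n)\le\varepsilon^5$ for large $n$. Put $\xi_{jk}=w_jw_kx_{jk}/\sqrt n$ and $\nu_{jk}=(w_jw_k)^4/n^2$. Then
\begin{equation}\label{tail}
\sum_{j,k}\nu_{jk}\le C,\qquad \E|\xi_{jk}|^l\one(|\xi_{jk}|>\varepsilon)\le\varepsilon\nu_{jk}\quad(0\le l\le4).
\end{equation}
Replace $x_{jk}$ by $0$ whenever $|\xi_{jk}|>\varepsilon$. This changes $X_n$ with probability at most $C\varepsilon$, so we may let $W$ denote the truncated matrix from now on. We neither recenter nor rescale. For fixed $n$ the entries are now bounded, which justifies differentiating under expectations.

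Let $\tW$ be an independent copy of the \emph{untruncated} matrix, and let $\td$ be the derivative with respect to $W$ in the direction $\tW$. Thus
\begin{equation}\label{der}
\td R=-tR\tW R,\qquad \td\Phi=it\,\Phi\int\tr(\tW R')\,\mu(dz').
\end{equation}
A \emph{word} is a product of boundedly many factors. Each factor is $R$ or $R^\T$ at some spectral parameter, or a nonrandom matrix $D=\Pi D\Pi$ with $\|D\|\le C\eta^{-C}$. Every word satisfies $P=\Pi P\Pi$. We write $O_*(\rho)$ for a quantity bounded by $C_\theta n^\theta\eta^{-C}\rho$ for every $\theta>0$, uniformly in $t$, the spectral parameters and the factors $D$. Finally, put
\begin{gather*}
\mathcal U(z,z')=\av{R\Pi_1R'}_2+\av{R\Pi_2R'}_1,\qquad
\mathcal V(z,z')=\sigma\av{R\Pi_1R'^\T}_2+\bar\sigma\av{R\Pi_2R'^\T}_1,\\
\mathcal Q(z,z')=\frac1{n^2}\sum_{j,k}R_{jj}R'_{jj}R_{kk}R'_{kk}.
\end{gather*}

\begin{lemma}\label{ibp}
For every word $P$ and every fixed $q\ge1$,
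\[
\E\|P\|^q=O_*(1),\qquad \Var\av P=O_*(n^{-2}),\qquad \E\av{WP}=\E\av{\tW\,\td P}+O_*(n^{-1}).
\]
Moreover, with $o(1)$ uniform in $t$ and $z$,
\begin{align}
\E[\Phi\tr WR]={}&\E\tr\big(\tW\,\td(\Phi R)\big)\notag\\
&-2\kappa_xt^3\,\E\,\Phi\Big\{\mathcal Q(z,z)-i\int\mathcal Q(z,z')\,\mu(dz')\Big\}+o(1)\eta^{-C}.\label{stein}
\end{align}
\end{lemma}

The proof is in Subsection \ref{a2}. Averages $\widetilde\E$ over $\tW$ involve only $\E|\tW_{jk}|^2=1/n$ and $\E\tW_{jk}^2=\sigma/n$. For words $P_1$ and $P_2$ these give
\begin{align}
\widetilde\E\av{\tW P_1\tW P_2}&=\av{P_1}_2\av{P_2}_1+\av{P_1}_1\av{P_2}_2+O(\|P_1\|\|P_2\|/n),\label{w1}\\
\widetilde\E\av{\tW P_1\tW^\T P_2}&=\sigma\av{P_1}_2\av{P_2}_1+\bar\sigma\av{P_1}_1\av{P_2}_2+O(\|P_1\|\|P_2\|/n).\label{w2}
\end{align}
The error terms are $n^{-2}$ times sums over $j,k$ of products of two entries, and are bounded by \eqref{ent}. The same computation gives the exact identities
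\begin{equation}\label{w3}
\begin{gathered}
\widetilde\E\tr(\tW R\tW R)=2n\av R_1\av R_2+\mathcal V(z,z),\\
\widetilde\E\tr(\tW R)\tr(\tW R')=\mathcal U(z,z')+\mathcal V(z,z').
\end{gathered}
\end{equation}

\subsection{The limits of resolvent traces}\label{s3}
\begin{lemma}\label{lln}
For nonrandom $D$ as above, $\E|\av{(R-M)D}|^2=O_*(n^{-2})$. Also,
\[
\E\Big|\mathcal U-\frac{2t^2d_n}{1-t^4d_n}\Big|+\E\Big|\mathcal V-\frac{2t^2\alpha_x\tilde d_n}{1-t^4\alpha_x\tilde d_n}\Big|+\E|\mathcal Q-\hat d_n|=O_*(n^{-1/2}).
\]
\end{lemma}

\begin{proof}
Let $\Delta_a=\av{R-M}_a$. Since $R-M=-M(tW+t^2\Gamma)R$, every word $P$ satisfies
\[
\av{(R-M)P}=-t\av{WRPM}-t^2\av{\Gamma RPM}.
\]
Apply Lemma \ref{ibp}, \eqref{der} and \eqref{w1} to the first term on the right. This gives
\begin{equation}\label{master}
\E\av{(R-M)P}=t^2\sum_a\E\big[\Delta_{\bar a}\av{RPM}_a\big]-t\,\E\av{\tW R(\td P)M}+O_*(n^{-1}).
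\end{equation}
By the variance bound, the expectation of a product of two normalized traces of words factorizes up to $O_*(n^{-2})$. The same bound shows that it suffices to estimate expectations of such traces.

\emph{One resolvent.} Let $\delta(t)=|\E\Delta_1|+|\E\Delta_2|$. Taking $P=D$ in \eqref{master} yields
\begin{equation}\label{one}
\E\av{(R-M)D}=O_*(\delta+n^{-1}).
\end{equation}
Now take $P=\Pi_a$, and use \eqref{one} to replace $\E\av{RM}_a$ by $\av{M^2}_a$:
\[
\E\Delta_a=t^2\av{M^2}_a\,\E\Delta_{\bar a}+O_*(\delta^2+n^{-1}),\qquad a=1,2.
\]
This linear system has determinant $1-t^4d_n(z,z)$, whose modulus is at least $\eta^2/C$. Hence $\delta\le\rho(\delta^2+n^{-1})$, where $\rho=O_*(1)$ does not depend on $t$.

If $4\rho^2<n$, this inequality excludes the value $\delta=2\rho/n$. Since $\delta$ is continuous and $\delta(0)=0$, we get $\delta<2\rho/n$ on $[0,1]$. If $4\rho^2\ge n$, the trivial bound $\delta=O_*(1)$ already gives $\delta=O_*(n^{-1})$. In both cases \eqref{one} proves the first assertion.

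\emph{Two resolvents.} The sum in \eqref{master} is now known to be $O_*(n^{-1})$. Let $N_{ab}=\E\av{R\Pi_aR'}_b$ and $\tilde N_{ab}=\E\av{R\Pi_aR'^\T}_b$. Take $P=\Pi_aR'\Pi_b$ and $P=\Pi_aR'^\T\Pi_b$ in \eqref{master}. Then \eqref{w1}, \eqref{w2} and the first assertion give
\begin{align*}
N_{ab}&=\av{MM'}_b\big\{\one(a=b)+t^2N_{a\bar b}\big\}+O_*(n^{-1}),\\
\tilde N_{ab}&=\av{MM'^\T}_b\big\{\one(a=b)+t^2\sigma_b\tilde N_{a\bar b}\big\}+O_*(n^{-1}),
\end{align*}
where $\sigma_1=\sigma$ and $\sigma_2=\bar\sigma$. For fixed $a$ these are $2\times2$ systems, with determinants $1-t^4d_n$ and $1-t^4\alpha_x\tilde d_n$. Note that $\alpha_x\le1$. By Lemma \ref{det}(a), up to errors $O_*(n^{-1})$,
\[
N_{a\bar a}=\frac{t^2d_n}{1-t^4d_n},\qquad \sigma_a\tilde N_{a\bar a}=\frac{t^2\alpha_x\tilde d_n}{1-t^4\alpha_x\tilde d_n}.
\]
Summing over $a$ settles $\mathcal U$ and $\mathcal V$.

\emph{Diagonal entries.} Apply the first assertion to $D=\Pi\diag(\pm1,\dots,\pm1)\Pi$ and average over all choices of signs. This gives $\sum_u\E|R_{uu}-M_{uu}|^2=O_*(1)$. The estimate for $\mathcal Q$ follows by the Cauchy--Schwarz inequality and \eqref{ent}.
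\end{proof}

\subsection{The characteristic function}\label{s4}
Define functions of $(z,z')$ by
\[
\mathcal J_n^t=-\log(1-t^4\alpha_x\tilde d_n)+\kappa_xt^4\hat d_n,\qquad \mathcal K_n^t=\mathcal J_n^t-\log(1-t^4d_n),
\]
and put
\[
\Theta_n(t)=-\frac i2\int\mathcal J_n^t(z,z)\,\mu(dz)-\frac12\iint\mathcal K_n^t(z,z')\,\mu(dz)\mu(dz').
\]

\begin{prop}\label{cf}
Under Definition \ref{def} alone, every admissible $\varphi$ satisfies
\[
\E\exp\Big(i\int\varphi\,dG_n\Big)=e^{\Theta_n(1)}+o(1).
\]
\end{prop}

\begin{proof}
Let $\phi(t)=\E\Phi$, so that $\phi(0)=1$ and $\phi'(t)=i\int\E[\Phi\,\partial_tL(t,z)]\,\mu(dz)$. By \eqref{path},
\[
\partial_tL=\tr WR+2tn\big(\gamma_2\av R_1+\gamma_1\av R_2-\gamma_1\gamma_2\big).
\]
Evaluate $\E[\Phi\tr WR]$ by \eqref{stein}, \eqref{der} and \eqref{w3}. Its leading term is $-2tn\,\E[\Phi\av R_1\av R_2]$, which combines with the terms just displayed into a product:
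\begin{align*}
\E[\Phi\,\partial_tL]=\E\,\Phi\Big\{&-2tn\Delta_1\Delta_2-(t\mathcal V+2\kappa_xt^3\mathcal Q)(z,z)\\
&+i\int(t\,\mathcal U+t\mathcal V+2\kappa_xt^3\mathcal Q)(z,z')\,\mu(dz')\Big\}+o(1)\eta^{-C}.
\end{align*}
Since $|\Phi|=1$, Lemma \ref{lln} shows that the first term contributes $O_*(n^{-1})$. It also lets us replace the two expressions in round brackets by $\frac12\partial_t\mathcal J_n^t(z,z)$ and $\frac12\partial_t\mathcal K_n^t(z,z')$. Integrating against $\mu$, we obtain
\[
\phi'(t)=\Theta_n'(t)\phi(t)+o(1)\qquad\text{uniformly in }t\in[0,1].
\]
We have $\Theta_n(0)=0$, and $\Theta_n$ is uniformly bounded by Lemma \ref{det}(a). Thus $(\phi e^{-\Theta_n})'=o(1)$, and \eqref{Z} finishes the proof.
\end{proof}

\subsection{Completing the proof of Theorem \ref{main}}\label{s5}
We need the following facts about the nonrandom quantities. They are proved in Subsection \ref{a3}.

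\begin{lemma}\label{lim}
{\rm(a)} $d_n\to d$ pointwise on $(\C\setminus\R)^2$.

{\rm(b)} Every neighborhood of $\mathcal I$ contains $\supp F_n$ for large $n$, and $\supp F\subset\mathcal I$.

{\rm(c)} $d$ extends holomorphically to $(\C\setminus\supp F)^2$, and $|d|<1$ there.

{\rm(d)} The function $d_0(z)=d(z,z)=cz^{-2}d_3d_4$ satisfies
\[
-\frac12d_0'=\frac1{1-d_0}\Big[\frac{cd_3d_4}{z^3}-\frac{c^2d_3^2d_4^2}{z^5}+\frac{cd_5}{z^4}+\frac{c^2d_6}{z^4}\Big].
\]
\end{lemma}

Under (i), $M^\T=M$ and $\kappa_x=0$. Under (ii), $\alpha_x=\kappa_x=0$. Under (iii), $M$ is diagonal. So in each case $\alpha_x\tilde d_n=\alpha_xd_n$ and $\kappa_x\hat d_n=\kappa_xd_n$. By Lemmas \ref{det}(a) and \ref{lim}(a) and dominated convergence, we may replace the kernels in $\Theta_n(1)$ by
\[
\mathcal J=-\log(1-\alpha_xd)+\kappa_xd,\qquad \mathcal K=\mathcal J-\log(1-d).
\]
Applying Proposition \ref{cf} to all real multiples of $\varphi$, we conclude that
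\begin{equation}\label{clt}
\int\varphi\,dG_n\ \Longrightarrow\ N\Big(-\frac12\int\mathcal J(z,z)\,\mu(dz),\ \iint\mathcal K\,d\mu\,d\mu\Big).
\end{equation}

Let $f$ be a real linear combination of $f_1,\dots,f_J$. Take a smooth $\chi:\R\to[0,1]$ that equals $1$ near $\mathcal I$ and has compact support in the interval of analyticity. Let $\zeta$ be an even smooth cutoff, equal to $1$ near $0$ and with sufficiently small support. Then
\[
\varphi(x+iy)=f(x+iy)\,\zeta(y)\sum_{l=0}^{N+1}\chi^{(l)}(x)\frac{(iy)^l}{l!}
\]
is admissible. It equals $f\chi$ on $\R$, and it equals $f$ on a complex neighborhood of $\mathcal I$. Let $\mathcal C$ surround $\mathcal I$ within that neighborhood. For $h$ holomorphic off $\supp F$, Green's formula on the exterior of $\mathcal C$ gives
\begin{equation}\label{green}
\int h\,d\mu=-\frac1{2\pi i}\oint_{\mathcal C}hf'\,dz=\frac1{2\pi i}\oint_{\mathcal C}h'f\,dz .
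\end{equation}
By Lemma \ref{lim}(c), we may apply this in each variable of $\mathcal K$, which turns the variance in \eqref{clt} into \eqref{cov}. We may also apply it to $h(z)=-\frac12\mathcal J(z,z)$. Here
\[
h'=-\frac12d_0'\Big(\frac{\alpha_x}{1-\alpha_xd_0}+\kappa_x\Big),
\]
so Lemma \ref{lim}(d) turns the mean into \eqref{mean}. By Cauchy's theorem, the contours may be deformed as in the statement.

It remains to remove $\chi$. For $f=1$, the mean and variance vanish by \eqref{green}, and $\int\chi\,dF_n=1$ for large $n$ by Lemma \ref{lim}(b). Hence \eqref{clt} says that
\[
\sum_{l=1}^p\big\{1-\chi(\lambda_l(S_n))\big\}\to0\quad\text{in probability}.
\]
An eigenvalue outside $\supp\chi$ contributes $1$ to this sum of nonnegative terms. As $\chi$ is arbitrary, any given neighborhood of $\mathcal I$ contains all eigenvalues of $S_n$ with probability tending to one. Therefore $\int f\,dG_n=\int f\chi\,dG_n$ with probability tending to one. The Cram\'er--Wold device completes the proof. \qed

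\section{Appendix}

\subsection{Proof of Lemma \ref{det}}\label{a1}
By symmetry, let $\Im z=\eta>0$, so that $\Im\gamma_a\ge0$.

(a) Since $|z+\gamma_2x|\ge\eta$ for $x\ge0$, the first block of $M$ has norm at most $\tau/\eta$. Put $\ell_a=\av{MM^*}_a$. Taking imaginary parts in $\gamma_a=\av M_a$, and using $A\succeq A^2/\tau$, we get
\begin{equation}\label{im}
\Im\gamma_1\ge(\eta/\tau+\Im\gamma_2)\,\ell_1,\qquad \Im\gamma_2=\ell_2\,\Im\gamma_1 .
\end{equation}
Also $|\gamma_1|^2\le c_n\ell_1$, so $\Im\gamma_1\ge\eta|\gamma_1|^2/C$. Let $y\in[-\tau,\tau]$. If $|\gamma_1|\le1/(2\tau)$, then $|1+\gamma_1y|\ge1/2$. Otherwise $|1+\gamma_1y|\ge\Im\gamma_1/|\gamma_1|\ge\eta/C$. In either case
\begin{equation}\label{den}
|1+\gamma_1y|\ge\eta/C\qquad(-\tau\le y\le\tau).
\end{equation}
Thus $\|M\|$ and $|\gamma_a|$ are at most $C/\eta$. Multiplying the first relation of \eqref{im} by $\ell_2$ gives
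\[
\ell_1\ell_2\le\frac{\Im\gamma_2}{\Im\gamma_2+\eta/\tau}\le1-\eta^2/C .
\]
By the Cauchy--Schwarz inequality, each of $|d_n|,|\tilde d_n|,|\hat d_n|$ is at most $(\ell_1\ell_2)^{1/2}(z)\,(\ell_1\ell_2)^{1/2}(z')$.

(b) By \eqref{den}, the lower right block of \eqref{block} is invertible, and $K_2=-B(I+(1-t^2)\gamma_1B)^{-1}$ has norm at most $C/\eta$. Moreover $\Im K_2\succeq0$. The Schur complement of that block is $z+AU$, where
\[
U=(1-t^2)\gamma_2+t^2YK_2Y^*,\qquad \Im U\succeq0 .
\]
The matrix $z+T_{1n}UT_{1n}^*$ has an inverse of norm at most $1/\eta$. Hence $z+AU$ is invertible too, and
\[
R_1:=-(z+AU)^{-1}A=-T_{1n}^*(z+T_{1n}UT_{1n}^*)^{-1}T_{1n}
\]
has norm at most $\tau/\eta$. Block inversion gives
\[
R=-(\Omega Q)^{-1}\diag(A,B)=\begin{pmatrix}R_1&-tR_1YK_2\\-tK_2Y^*R_1&K_2+t^2K_2Y^*R_1YK_2\end{pmatrix}.
\]
This is the claim, with $K=\diag(0,K_2)$ and $R_0=\diag(R_1,0)$. \qed

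\subsection{Proof of Lemma \ref{ibp}}\label{a2}
Write $\hat\xi_{jk}=w_jw_kW_{jk}=\xi_{jk}\one(|\xi_{jk}|\le\varepsilon)$ and $\hat e_u=\Pi e_u/w_u$.

\medskip\noindent\emph{Moments.} The matrix $V$ is the sum of the independent matrices $V_{jk}=\hat\xi_{jk}\hat e_j\hat e_k^*+\overline{\hat\xi_{jk}}\hat e_k\hat e_j^*$, each of norm at most $1$. By \eqref{tail} we have $\|\E V\|\le C$. Also,
\[
\sum_{j,k}\E V_{jk}^2\preceq\frac1n\sum_{j,k}\Pi\,(w_k^2e_je_j^*+w_j^2e_ke_k^*)\,\Pi\preceq C\,\Pi .
\]
Apply Lemma \ref{ros} to the matrices $V_{jk}-\E V_{jk}$. Apply it again to the Hermitian dilations of the vectors $(V_{jk}-\E V_{jk})h$, for a nonrandom unit vector $h$. The traces of the two variance matrices are $O(n)$ and $O(1)$ respectively. So for every $q$,
\[
\E\|V\|^q\le C_qn,\qquad \E\|Vh\|^q\le C_q .
\]
Since $q$ is arbitrary, H\"older's inequality improves the first bound to $C_{q,\theta}n^\theta$.

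Let $\sup^{(jk)}$ denote the supremum over the values $|\hat\xi_{jk}|\le\varepsilon$ of one entry, the others being fixed. Varying this entry moves $V$ by at most $2$ in norm. Lemma \ref{det}(b) therefore gives
\begin{equation}\label{mom}
\E\sup\nolimits^{(jk)}\|P\|^q=O_*(1),\qquad \E\sup\nolimits^{(jk)}|R_{uv}|^q\le C\eta^{-C}(w_uw_v)^q .
\end{equation}
The second bound involves only the vectors $VK^*\hat e_u$ and $VK\hat e_v$, so it carries no factor $n^\theta$.

\medskip\noindent\emph{Derivatives.} For fixed $(j,k)$, let $\partial=\partial/\partial W_{jk}$ and $\bar\partial=\partial/\partial W_{kj}$ be the Wirtinger derivatives. Then
\begin{equation}\label{rule}
\partial R_{uv}=-tR_{uj}R_{kv},\qquad \partial\Phi=it\,\Phi\int R_{kj}\,d\mu ,
\end{equation}
and $\bar\partial$ acts in the same way with $j$ and $k$ interchanged. Each differentiation thus adds one entry, one index $j$ and one index $k$.

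Consequently, an $l$th derivative of $\Phi P_{kj}$ is a bounded linear combination of terms of one form. Each term is $\Phi$ times a product of $l+1$ entries of words, in which $j$ and $k$ each occur $l+1$ times. Some entries are integrated against $\mu$, and the words do not depend on $(j,k)$. By \eqref{ent}, such a product is at most $(w_jw_k)^{l+1}$ times the product of the norms of its words. Likewise, a first derivative of $\tr P$ is a bounded linear combination of entries $\hat P_{jk}$ or $\hat P_{kj}$ of words $\hat P$.

\medskip\noindent\emph{Variance.} Regard $\tr P$ as a function $\psi$ of $\hat\xi=\hat\xi_{jk}$. Let $\Lambda$ be the supremum of its second derivatives on $|\hat\xi|\le\varepsilon$. Then $\Lambda$ and $\nabla\psi(0)$ are independent of $\hat\xi$, and $\E\Lambda^2=O_*(1)$ by \eqref{mom}. Taylor's formula, followed by $|\nabla\psi(0)|\le|\nabla\psi(\hat\xi)|+C\Lambda|\hat\xi|$, gives
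\begin{align*}
\E|\psi(\hat\xi)-\psi(0)|^2&\le C\,\E|\xi_{jk}|^2\,\E|\nabla\psi(\hat\xi)|^2+C\,\E|\xi_{jk}|^4\,\E\Lambda^2\\
&\le\frac Cn\sum_{\hat P}\E\big(|\hat P_{jk}|^2+|\hat P_{kj}|^2\big)+O_*(\nu_{jk}).
\end{align*}
Sum over $j,k$ using \eqref{ent} and \eqref{tail}. Lemma \ref{es} then yields $\Var\tr P=O_*(1)$.

\medskip\noindent\emph{Expansion in one entry.} Let $\kappa_{r,s}(\xi)$ be the joint cumulant of $r$ copies of $\xi=\xi_{jk}$ and $s$ copies of $\bar\xi$. If the derivatives of a function $\psi$ of orders $0$ to $4$ are bounded by $\Lambda$ on the disc of radius $\varepsilon$, then
\begin{equation}\label{cum}
\E\,\hat\xi\psi(\hat\xi)=\sum_{1\le r+s\le3}\frac{\kappa_{r+1,s}(\xi)}{r!\,s!}\,\E\,(\partial_\xi^r\partial_{\bar\xi}^s\psi)(\hat\xi)+O(\Lambda\varepsilon\nu_{jk}).
\end{equation}
To see this, split $\psi$ into its cubic Taylor polynomial at $0$ and a remainder. For the polynomial, \eqref{cum} with $\xi$ in place of $\hat\xi$ is the exact relation between moments and cumulants. Returning to $\hat\xi$ costs $O(\Lambda\varepsilon\nu_{jk})$ by \eqref{tail}. The remainder has $l$th derivatives of size $O(\Lambda|\hat\xi|^{4-l})$. Its contributions to the two sides are therefore bounded by multiples of $\Lambda\E|\hat\xi|^5$ and of $\Lambda\,\E|\xi|^{l+1}\E|\hat\xi|^{4-l}$ with $1\le l\le3$. All of these are at most $\Lambda\varepsilon\E|\xi|^4\le C\Lambda\varepsilon\nu_{jk}$.

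\medskip\noindent\emph{Summing the expansions.} We have $\tr WP=\sum_{j,k}(W_{jk}P_{kj}+W_{kj}P_{jk})$. The two halves are treated alike. Apply \eqref{cum}, conditionally on the other entries, to $\psi=\Phi P_{kj}/(w_jw_k)$:
\[
\E[W_{jk}\Phi P_{kj}]=\sum_{1\le r+s\le3}\frac{\kappa_{r+1,s}(x_{11})}{r!\,s!\,n^{(r+s+1)/2}}\,\E\,\partial^r\bar\partial^s(\Phi P_{kj})+O(\varepsilon\nu_{jk}\E\Lambda).
\]
By \eqref{mom}, $\E\Lambda=O_*(1)$ in general, and $\E\Lambda\le C\eta^{-C}$ when $P=R$. Now sum over $j,k$ and over both halves. Call the $jk$ and $kj$ entries \emph{mixed}. By \eqref{ent}, a product containing two mixed entries has expected absolute sum $O_*(n)$.
\begin{itemize}
\item The terms with $r+s=1$ add up to $\E\tr(\tW\,\td(\Phi P))$.
\item For $r+s=2$, a product either has three mixed entries, or consists of one $jj$ entry, one $kk$ entry and one mixed entry. In the second case the sum over $j,k$ is a bilinear form of a word, evaluated at two vectors of diagonal entries. Each vector has norm $O(\sqrt n)$ times the norm of a word. In both cases the contribution is $n^{-3/2}O_*(n)=O_*(n^{-1/2})$.
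\item For $r+s=3$, the total is $O_*(\sum\nu_{jk})=O_*(1)$.
\end{itemize}
Taking $\varphi=0$, so that $\Phi=1$, proves the formula for $\E\av{WP}$.

For \eqref{stein}, let $P=R$. The remainders add up to $O(\varepsilon\eta^{-C})$, and only the terms with $r+s=3$ need a closer look. Their products contain an even number of mixed entries, and those with at least two contribute $O_*(n^{-1})$. In $\partial^r\bar\partial^s(\Phi R_{kj})$, the index $j$ occurs $s$ times as a row and $r+1$ times as a column. A product without mixed entries therefore requires $(r,s)=(1,2)$, and the corresponding cumulant is $\kappa_{2,2}(x_{11})=\kappa_x$.

Put $\omega=R_{jj}R_{kk}$, and let $\equiv$ denote equality up to terms containing a mixed entry. By \eqref{rule},
\begin{gather*}
\bar\partial R_{kj}=-t\omega,\qquad \partial\bar\partial\omega\equiv2t^2\omega^2,\qquad \partial\bar\partial\Phi\equiv-it^2\Phi\int\omega\,d\mu,\\
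\partial R_{kj}\equiv\partial\Phi\equiv\bar\partial\Phi\equiv0 .
\end{gather*}
Leibniz's rule now gives
\[
\tfrac12\,\partial\bar\partial^2(\Phi R_{kj})\equiv-t^3\,\Phi\,\omega\Big(\omega-i\int\omega\,d\mu\Big).
\]
Multiply by $\kappa_x/n^2$, sum over $j,k$, and add the equal contribution of $W_{kj}R_{jk}$. This is \eqref{stein}. \qed

\subsection{Proof of Lemma \ref{lim}}\label{a3}
(a) Fix $z$ with $\Im z>0$. The sequence $(\gamma_1,\gamma_2)$ is bounded. By \eqref{den} and $|z+\gamma_2x|\ge\eta$, the denominators in \eqref{sys} stay away from zero. So every limit point solves the limiting system with its side conditions, and uniqueness gives $g_{an}\to g_a$. It follows that $d_n\to d$ and $m_n^0\to m$.

(b) Fix $n$ and let $l\to\infty$. Consider the model with a $pl\times nl$ real Gaussian matrix $X$ and with the matrices $\Sigma_1^{1/2}\otimes I_l$ and $\diag(s_1,\dots,s_n)\otimes I_l$. By Lemma \ref{zhang}, its spectral distribution tends to $F_n$. In the semidefinite order, it lies between $s_n$ and $s_1$ times
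\[
(nl)^{-1}(\Sigma_1^{1/2}\otimes I_l)XX^*(\Sigma_1^{1/2}\otimes I_l).
\]
By Lemma \ref{edge}, $F_n$ is thus supported between the endpoints \eqref{ends}, computed with $c_n$ in place of $c$. Since $c_n\to c$ and $F_n\to F$, the claim follows.

(c) We may assume that neither $H_1$ nor $H_2$ is $\delta_0$. For $\Im z>0$, \eqref{sys} and \eqref{m} give
\[
0\le\Im g_1=c\int x\,\Im\frac{-1}{z+zg_2x}\,dH_1(x)\le c\tau\,\Im m .
\]
By Schwarz reflection, $g_1$ extends holomorphically to $\C\setminus\supp F$. Then $g_2=-c(m+1/z)/g_1$ is meromorphic there. Neither function is constant, since both are nonzero and tend to $0$ as $z\to i\infty$. So $d$ is meromorphic on $(\C\setminus\supp F)^2$ by \eqref{quot}.

By (a) and Lemma \ref{det}(a), $|d|<1$ on the dense subset $(\C\setminus\R)^2$. Riemann's extension theorem shows that $d$ is holomorphic. The maximum principle then gives $|d|<1$ throughout this connected domain.

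(d) Differentiating \eqref{sys} gives $g_1+zg_1'=cd_3g_2'$ and $g_2+zg_2'=d_4g_1'$. Solving, and using \eqref{sys} once more, we find
\[
g_1'=\frac{c}{z^2(1-d_0)}\int\frac{x\,dH_1}{(1+g_2x)^2},\qquad g_2'=\frac{1}{z^2(1-d_0)}\int\frac{y\,dH_2}{(1+g_1y)^2}.
\]
It remains to insert these in
\[
-\frac12d_0'=\frac{cd_3d_4}{z^3}+\frac c{z^2}\Big\{g_2'\,d_4\int\frac{x^3\,dH_1}{(1+g_2x)^3}+g_1'\,d_3\int\frac{y^3\,dH_2}{(1+g_1y)^3}\Big\}.
\]
This proves the lemma. \qed

\subsection{Existing Lemmas}
\begin{lemma}[{\citealp[Theorem 1.2.1]{Zhang}}]\label{zhang}
Suppose that neither $H_1$ nor $H_2$ is $\delta_0$. For $\Im z>0$, the system \eqref{sys} has a unique solution with $\Im g_1>0$ and $\Im(zg_2)>0$. It is holomorphic in $z$, and \eqref{m} is the Stieltjes transform of a probability distribution $F$. If $m_1=p$, $m_2=n$ and $T_{1n}\succeq0$ in Definition \ref{def}, then $F^{S_n}\to F$ weakly, almost surely.
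\end{lemma}

In this case the weak inequalities stated after \eqref{sys} imply the strict ones, as one sees by taking imaginary parts. If $H_1$ or $H_2$ is $\delta_0$, then \eqref{sys} is solved explicitly and uniquely, $g_1g_2=0$, and the limiting distribution is $F=\delta_0$.

\begin{lemma}[\citealp{Geman,Silv}]\label{edge}
Let $X$ be $p\times n$ with i.i.d.\ standard real Gaussian entries, where $p/n\to c\in(0,\infty)$. Then $\lambda_{\max}(XX^*/n)\to(1+\sqrt c)^2$ almost surely. If $c<1$, also $\lambda_{\min}(XX^*/n)\to(1-\sqrt c)^2$ almost surely.
\end{lemma}

\begin{lemma}[Matrix Rosenthal inequality; {\citealp[Corollary 7.4]{MJCFT}}]\label{ros}
Let $Z_l$ be finitely many independent, centered, bounded random Hermitian matrices, and put $\Xi=\sum_l\E Z_l^2$. For every positive multiple $q$ of $4$,
\[
\E\tr\Big(\sum_lZ_l\Big)^q\le C_q\Big\{\tr\Xi^{q/2}+\sum_l\E\tr Z_l^q\Big\},
\]
where $C_q$ depends only on $q$. In particular, if the $\|Z_l\|$ and $\|\Xi\|$ are bounded by a constant, then $\E\|\sum_lZ_l\|^q\le C'_q\tr\Xi$.
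\end{lemma}

\begin{lemma}[Efron--Stein inequality; {\citealp[Theorem 3.1]{BLM}}]\label{es}
Let $Z$ be a square integrable function of finitely many independent random variables. Let $Z_l$ be square integrable and depend only on the variables other than the $l$th. Then $\Var Z\le\sum_l\E|Z-Z_l|^2$.
\end{lemma}

\end{document}
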